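\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Rogers--Ramanujan functions and Hecke operators]{On Rogers--Ramanujan functions and Hecke images of eta products at arbitrary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkovich and Yesilyurt showed that the Hecke operator $T_5$ multiplies $\eta(r\tau)\eta(s\tau)$, up to sign, by the square of a combination of Rogers--Ramanujan functions. We give a product formula for $T_p(\eta(r\tau)\eta(s\tau))$ for every prime $p\ge5$. We then determine, for all coprime $r$ and $s$, exactly when this form vanishes, when it is an eta-quotient, and when it is a square. Apart from eta-quotients, every square that occurs comes from the Rogers--Ramanujan functions. As an application, we show that Ramanujan found all the pairs $(r,s)$ for which his combination is a single eta-quotient.
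\end{abstract}
\maketitle

\section{Introduction}

Let $\tau$ lie in the upper half-plane $\HH$, and put $q=e^{2\pi i\tau}$ and $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$. In product form, the Rogers--Ramanujan functions are
\[
G(q)=\prod_{n\ge0}\frac1{(1-q^{5n+1})(1-q^{5n+4})},\qquad
H(q)=\prod_{n\ge0}\frac1{(1-q^{5n+2})(1-q^{5n+3})}.
\]
We write $g(\tau)=q^{-1/60}G(q)$ and $h(\tau)=q^{11/60}H(q)$. Most of Ramanujan's forty identities \cite{memoir} concern the combinations
\[
u_+(r,s):=g(r\tau)g(s\tau)+h(r\tau)h(s\tau),\qquad
u_-(r,s):=h(r\tau)g(s\tau)-g(r\tau)h(s\tau),
\]
with the sign chosen so that $r\pm s\equiv0\pmod5$. Berkovich and Yesilyurt \cite[Th.~1.1]{BY} discovered that
\begin{equation}\label{BY}
T_5\bigl(\eta(r\tau)\eta(s\tau)\bigr)=\pm\,\eta(r\tau)\eta(s\tau)\,u_\pm(r,s)^2
\end{equation}
when $24\mid r+s$. Their proof uses the $5$-dissection of $\eta$ and is special to the prime $5$. In this paper we find what replaces \eqref{BY} at the other primes, and we find all the cases in which a square appears.

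Throughout, $r$ and $s$ are coprime positive integers, $N:=rs$, and $p\ge5$ is a prime. No condition is placed on $r+s$. We set
\[
T_p\Bigl(\sum_n a(n)q^{n/24}\Bigr):=\sum_n\Bigl(a(pn)+\Bigl(\frac{-N}p\Bigr)a(n/p)\Bigr)q^{n/24},
\qquad F:=T_p\bigl(\eta(r\tau)\eta(s\tau)\bigr),
\]
with $a(n/p)=0$ if $p\nmid n$. In the variable $24\tau$ this is the usual Hecke operator of weight one. If $p\mid N$, then $\pm F$ is again an eta product, and if $(\frac{-N}p)=-1$, then $F=0$ (see Section \ref{prelim}). \emph{We therefore assume that $(\frac{-N}p)=1$.} Choose an integer $\mu$ with $p\mid 36\mu^2r+s$, and let
\[
A:=pr,\qquad B:=\mu r,\qquad C:=(36\mu^2r+s)/p,\qquad\text{so that}\quad AC-36B^2=N.
\]
With $\chi(n):=(\frac{12}n)$, define integers $\gamma(n,l)$, zero for $n<0$, by
\begin{equation}\label{gamma}
\sum_{n,l}\gamma(n,l)q^n\zeta^l:=
\frac{\sum_{n\in\Z}\chi(n)q^{n^2/24}\zeta^{5n/2}}{\sum_{n\in\Z}\chi(n)q^{n^2/24}\zeta^{n/2}}.
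\end{equation}

\begin{theorem}\label{th1}
The form $F$ vanishes identically if and only if one of the equations
\begin{equation}\label{van}
p^2=x^2+36Ny^2\ \ (y\text{ odd}),\qquad p^2=9x^2+16Ny^2,\qquad p^2=4x^2+9Ny^2
\end{equation}
is solvable in integers. Otherwise its leading term is $\varepsilon q^\kappa$ with $\varepsilon\in\{\pm1,\pm2\}$, and for $\im\tau>1/(3\sqrt N)$,
\begin{equation}\label{prod}
F=\varepsilon q^\kappa\prod_{k\ge1}(1-q^k)^{e(k)},\qquad
e(k):=\sum_{\substack{n,l,m\in\Z\\ An+Bl+Cm=k}}\gamma(nm,l),
\end{equation}
each sum being finite. The zeros of $F$ in $\HH$ are then imaginary quadratic numbers, and they have order at most $2$.
\end{theorem}

If $F$ is a constant multiple of an eta-quotient, then it is trivially the square of a holomorphic function on $\HH$. Our main result says that all other squares have the shape \eqref{BY}, whatever the prime.

\begin{theorem}\label{th2}
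Suppose that $F$ is not a constant multiple of an eta-quotient. Then $F$ has zeros in $\HH$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $F/\eta(r\tau)\eta(s\tau)$ is the square of a holomorphic function on $\HH$;
\item[(ii)] one of the zeros of $F$ with largest imaginary part is double;
\item[(iii)] $F$ or $-F$ equals $\eta(r'\tau)\eta(s'\tau)\,u_\pm(r',s')^2$ for some positive integers $r',s'$ with $r's'=N$ and $r'\pm s'\equiv0\pmod5$;
\item[(iv)] $p=5$, or $25p^2=x^2+144Ny^2$ for some coprime integers $x,y$.
\end{enumerate}
\end{theorem}

The proof shows that the special role of $5$ comes from the equality $3^2+4^2=5^2$. The next theorem settles the excluded case. In it, $(a,b,c)$ stands for the form $aX^2+bXY+cY^2$.

\begin{theorem}\label{th3}
The form $F$ is a constant multiple (possibly zero) of an eta-quotient if and only if either one of the three conditions
\begin{equation}\label{fam}
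\begin{gathered}
4p^2=x^2+9Ny^2\ \text{ and }\ x\equiv y\pmod 2,\\
p^2=x^2+16Ny^2,\qquad\qquad p^2=x^2+4Ny^2\ \text{ and }\ 3\mid N
\end{gathered}
\end{equation}
holds for some integers $x$ and $y\ne0$, or $p^2$ is primitively represented by a form listed against $N$ in Table \ref{tab1}.
\end{theorem}

\begin{table}[ht]
\caption{The exceptional forms, of discriminant $-576N$.}\label{tab1}
\small
\begin{tabular}{r|l||r|l}
$N$&forms&$N$&forms\\ \hline
4&$(25,14,25)$&38&$(73,42,81)$\\
9&$(25,4,52)$&44&$(81,78,97)$\\
14&$(25,6,81)$&48&$(73,26,97)$\\
16&$(25,22,97)$, $(36,36,73)$&54&$(73,40,112)$\\
20&$(49,32,64)$&56&$(81,12,100)$\\
23&$(52,44,73)$&64&$(97,44,100)$\\
24&$(25,24,144)$, $(49,22,73)$&72&$(73,24,144)$\\
32&$(64,48,81)$&80&$(81,30,145)$\\
36&$(25,8,208)$, $(64,0,81)$,&96&$(100,52,145)$\\
&$(64,64,97)$, $(73,54,81)$&144&$(100,84,225)$, $(145,34,145)$
\end{tabular}
\end{table}

Our method is to restrict a Siegel modular form of weight $1/2$ to a curve. This idea is due to C.~F.~Hermann, who used a genus two theta constant to locate the zeros of the theta series of a binary quadratic form. Schwagenscheidt and Williams \cite{SW}, who describe Hermann's work, obtained product expansions for those series in the same way. Their results concern a single theta series, whereas $F$ is an alternating sum of several. We use instead the paramodular form $D_{1/2}$ of Gritsenko and Nikulin \cite{GN}. The expansion \eqref{prod} is a specialization of their product formula, and Theorems \ref{th2} and \ref{th3} come from studying how their divisor meets the curve.

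Section \ref{prelim} contains the results that we quote and the basic lemmas. The three theorems are proved in Section \ref{proofs}. Section \ref{appl} gives some consequences, and Section \ref{concl} comments on the primes $2$ and $3$.

\section{Definitions and Preliminary Results}\label{prelim}

By Euler's pentagonal number theorem,
\[
\eta(r\tau)\eta(s\tau)=\frac14\sum_{m,n\in\Z}\chi(mn)q^{(rm^2+sn^2)/24}.
\]
The terms $a(pn)$ in the definition of $T_p$ pick out the pairs with $p\mid rm^2+sn^2$. If $p\mid r$, these are the pairs with $p\mid n$, and $F=\chi(p)\eta(r\tau/p)\eta(ps\tau)$; the case $p\mid s$ is symmetric. If $(\frac{-N}p)=-1$, they are the pairs in $p\Z^2$, and their contribution cancels the terms $a(n/p)$.

In our case they are the pairs with $m\equiv\pm6\mu n\pmod p$. These two lattices contribute equally, and the terms $a(n/p)$ supply a second copy of their intersection $p\Z^2$. Hence
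\begin{equation}\label{lat}
F=\frac12\sum_{m\equiv6\mu n\ (\mathrm{mod}\ p)}\chi(mn)q^{(rm^2+sn^2)/(24p)}.
\end{equation}
Putting $m=pX+6\mu Y$ and $n=Y$, and using $\chi(k+6)=-\chi(k)$, we find that
\begin{equation}\label{FQ}
F=\pm\frac12\sum_{X,Y\in\Z}\chi(XY)q^{Q(X,Y)/24},\qquad Q:=(A,12B,C).
\end{equation}

The next lemma is the computation of \cite{BY}, in the form in which we need it. Together with \eqref{lat} it gives \eqref{BY}, whether or not $24\mid r+s$.

\begin{lemma}\label{five}
Let $r',s'$ be any positive integers, and let $\lambda^2\equiv\pm1\pmod5$. Then, with the same sign,
\[
\frac12\sum_{m\equiv\lambda n\ (\mathrm{mod}\ 5)}\chi(mn)q^{(r'm^2+s'n^2)/120}
=\pm\,\eta(r'\tau)\eta(s'\tau)\,u_\pm(r',s')^2.
\]
\end{lemma}

\begin{proof}
Let $\theta_i(\tau):=\sum_{n\equiv i\ (\mathrm{mod}\ 5)}\chi(n)q^{n^2/120}$. The $5$-dissection \cite[p.~81, Entry 38(iv)]{III} can be written as $\eta(\tau/5)=\eta\cdot(g^2-gh-h^2)$. Sorting the exponents modulo $1$ gives
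\[
\theta_0=-2\eta gh,\qquad\theta_{\pm1}=\eta g^2,\qquad\theta_{\pm2}=-\eta h^2.
\]
Now substitute these in the left side, which is $\frac12\sum_{i\bmod5}\theta_{\lambda i}(r'\tau)\theta_i(s'\tau)$.
\end{proof}

We write vectors of $\Z^5$ as $v=(a,\beta,c)$ with $\beta=(n,l,m)$, and we identify $\beta$ with $(0,\beta,0)$. The \emph{norm} of $v$ is
\[
D(v):=l^2-144nm+144ac.
\]
Let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle v,v\rangle=D(v)$. If $v$ and $v'$ have middle coordinates $l$ and $l'$, then
\begin{equation}\label{cong}
D(v)\equiv l^2\pmod{144},\qquad\langle v,v'\rangle\equiv ll'\pmod{72}.
\end{equation}
We call $v$ a \emph{root of length} $d$ if $v$ is primitive, $D(v)=d^2$, and for one choice of sign $(d,\pm l\bmod72)$ is one of
\begin{equation}\label{types}
(2,2),\qquad(2,38),\qquad(3,27),\qquad(4,32).
\end{equation}
By \eqref{cong}, the roots are the primitive vectors of norm $4$, the vectors of norm $9$ with $9\mid l$, and the vectors of norm $16$ with $8\mid l$.

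The function \eqref{gamma} is the weak Jacobi form $\phi_{0,36}$ of \cite{GN}. It has weight $0$ and index $36$, so $\gamma(nm,l)$ depends only on $D(\beta)$ and $\pm l\bmod72$. Carrying out the division through $q^8$ shows that its terms $q^n\zeta^l$ with $0\le l\le36$ and $l^2>144n$ are
\[
-\zeta+\zeta^2-q^2\zeta^{17}+q^5\zeta^{27}+q^7\zeta^{32}+q^8\zeta^{34}.
\]
Thus, when $D(\beta)>0$,
\begin{equation}\label{polar}
\gamma(nm,l)=\begin{cases}
-1&\text{if }D(\beta)=1,\\
1&\text{if $\beta$ is a root, or twice a vector of norm $1$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

For $\tau_1,\tau_2\in\HH$ and $\im\tau_1\im\tau_2>36(\im z)^2$, put $q_j=e^{2\pi i\tau_j}$, $\zeta=e^{2\pi iz}$, and
\[
\Psi(\tau_1,z,\tau_2):=\frac12\sum_{X,Y\in\Z}\chi(XY)\,q_1^{X^2/24}\zeta^{XY/2}q_2^{Y^2/24}.
\]
This is the form $D_{1/2}$ of \cite{GN}, with their variable $\omega$ equal to $\tau_2/36$.

\begin{theorem}[{\cite[Ths.~1.11 and 2.1, eq.~(2.14)]{GN}}]\label{thGN}
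We have
\begin{equation}\label{GNprod}
\Psi=q_1^{1/24}\zeta^{1/2}q_2^{1/24}\prod_{(n,l,m)>0}(1-q_1^n\zeta^lq_2^m)^{\gamma(nm,l)},
\end{equation}
where $(n,l,m)>0$ means that $n,m\ge0$, with $l<0$ if $n=m=0$. The divisor of $\Psi$ is the sum, with multiplicity one, of the surfaces
\begin{equation}\label{Hum}
c(\tau_1\tau_2-36z^2)+n\tau_1+lz+m\tau_2+a=0,
\end{equation}
taken over the pairs $\pm v$ of roots.
\end{theorem}

In the notation of \cite{GN} these are the Humbert surfaces $H_4$, $H_9(27)$, and $H_{16}(32)$. By \eqref{FQ},
\begin{equation}\label{restr}
F(\tau)=\pm\Psi(A\tau,B\tau,C\tau).
\end{equation}
On this curve the left side of \eqref{Hum} becomes
\[
P_v(\tau):=cN\tau^2+k(\beta)\tau+a,\qquad\text{where}\quad k(\beta):=An+Bl+Cm.
\]
We shall read off the properties of $F$ from the lattice
\[
M:=\{\beta\in\Z^3:k(\beta)=0\}.
\]

\begin{lemma}\label{lemM}
\textup{(a)} The restriction of $D$ to $M$ is a primitive positive definite binary form of discriminant $-576N$. Up to $GL_2(\Z)$-equivalence, it is the unique form of this discriminant that represents $p^2$ primitively.

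\textup{(b)} Let $p\nmid t$. Then $M$ contains a vector $(n,l,m)$ of norm $t$ if and only if
\[
tp^2=x^2+144Ny^2
\]
has a solution with $p\nmid y$. The vector and the solution can be matched so that $x\equiv pl\pmod{72}$, and so that the vector is primitive exactly when $\gcd(x,y)=1$.
\end{lemma}

\begin{proof}
Since $r$ divides $A$ and $B$ and is prime to $C$, the lattice $M$ consists of the vectors $\beta=(n,l,ry)$ with $pn+\mu l+Cy=0$. For any $l$ and $y$, the number $x:=pl+72\mu ry$ satisfies
\begin{equation}\label{xy}
x^2+144Ny^2=p^2l^2+144pry(\mu l+Cy).
\end{equation}
On $M$ the right side is $p^2D(\beta)$. As $p\nmid\mu$, the map $\beta\mapsto(x,y)$ embeds $M$ in $\Z^2$ with index $p^2$. So $D$ is positive definite on $M$, with discriminant $-576N$. The vector $(-\mu,p,0)\in M$ is primitive of norm $p^2$.

Any form of this discriminant that represents $p^2$ primitively is equivalent to some $(p^2,2b,*)$ with $b^2\equiv-144N\pmod{p^2}$. This determines $\pm b$ modulo $p^2$ and shows that $p\nmid b$. Part (a) follows.

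If $\beta\in M$ and $p\mid y$, then $p\mid l$, and so $p\mid D(\beta)$. This gives one direction of (b). Conversely, a solution satisfies $x^2\equiv(72\mu ry)^2\pmod p$. After changing the sign of $y$ if necessary, we have $x=pl+72\mu ry$ with $l\in\Z$. Then \eqref{xy} shows that $p\mid\mu l+Cy$, which provides $n$. Finally, a prime other than $p$ divides $\beta$ if and only if it divides both $x$ and $y$, and $p$ divides neither $\beta$ nor $y$.
\end{proof}

The vector $\beta_0:=(C,-72B,A)$ satisfies $\langle\beta,\beta_0\rangle=-72k(\beta)$ and $D(\beta_0)=-144N$. So the orthogonal projection of $\beta$ to $M\otimes\mathbb R$ has norm
\[
W(\beta):=D(\beta)+36k(\beta)^2/N\ge0,
\]
and
\begin{equation}\label{key}
D(v)=W(\beta)+\frac{36}N\bigl(4Nac-k(\beta)^2\bigr).
\end{equation}

\begin{lemma}\label{zeros}
We have $F=0$ if and only if $M$ contains a root. Otherwise, the order of $F$ at $\tau_0\in\HH$ is the number of pairs $\pm v$ of roots with $P_v(\tau_0)=0$. This number is at most $2$, and it is $0$ if $\im\tau_0>1/(3\sqrt N)$. If it equals $2$, then the two roots are orthogonal and have lengths $3$ and $4$.
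\end{lemma}

\begin{proof}
The polynomials in \eqref{Hum} have nonvanishing gradient. So, near any point, $\Psi$ is a nonvanishing function times the product of those that vanish there. Now $P_v$ is identically zero exactly when $v\in M$. Otherwise $P_v$ is a nonzero real polynomial of degree at most $2$, so any zero in $\HH$ is simple. With \eqref{restr}, this proves the first two statements.

If $v$ is any real vector with $P_v(\tau_0)=0$, then $P_v=cN(\tau-\tau_0)(\tau-\overline{\tau_0})$, and \eqref{key} becomes
\[
D(v)=W(\beta)+144Nc^2(\im\tau_0)^2.
\]
For a root we have $c\ne0$ and $D(v)\le16$, which gives the bound on $\im\tau_0$. The same formula shows that $D$ is positive definite on the space of all such $v$, because $c=0$ forces $v\in M\otimes\mathbb R$.

Two roots $v'\ne\pm v$ in this space, of lengths $d$ and $d'$, therefore satisfy $|\langle v,v'\rangle|<dd'$. On the other hand, \eqref{cong} and \eqref{types} give
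\[
\begin{array}{c|cccccc}
(d,d')&(2,2)&(2,3)&(2,4)&(3,3)&(4,4)&(3,4)\\ \hline
\langle v,v'\rangle\bmod72&\pm4&\pm18&\pm8&\pm9&\pm16&0
\end{array}
\]
Only the last column is compatible with the inequality, and then $\langle v,v'\rangle=0$. In particular there cannot be three pairs of roots.
\end{proof}

\section{Hecke Relations at an Arbitrary Prime}\label{proofs}

\subsection*{Proof of Theorem \ref{th1}}
By Lemma \ref{lemM}(b), $M$ contains a root of length $2$, $3$, or $4$ exactly when there is a solution, with $p\nmid y$, of
\begin{gather*}
4p^2=(2x)^2+144Ny^2\ \text{ with }\gcd(2x,y)=1,\\
9p^2=(9x)^2+144Ny^2,\qquad\text{or}\qquad16p^2=(8x)^2+144Ny^2,
\end{gather*}
respectively. These are the equations \eqref{van}, whose solutions all have $0<|y|<p$ and hence $\gcd(x,y)=1$. So the vanishing criterion and the statement on zeros follow from Lemma \ref{zeros}.

Now suppose that $F\ne0$. Let $\beta>0$ and $\gamma(nm,l)\ne0$. By \eqref{polar} we have $|l|\le12\sqrt{nm}+4$, and so
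\[
k(\beta)\ge An-12|B|\sqrt{nm}+Cm-4|B|.
\]
Since $AC>36B^2$, only finitely many such $\beta$ have $k(\beta)$ below a given bound. If $D(\beta)\le0$, the term $4|B|$ may be dropped, and so $k(\beta)>0$.

In \eqref{GNprod}, combine the factor of each $\beta$ of norm $1$ with the factor of $2\beta$. By \eqref{polar}, their product is $1+q_1^n\zeta^lq_2^m$. The finitely many factors with $k(\beta)\le0$ are now binomials. We may therefore substitute $(q_1,\zeta,q_2)=(q^A,q^B,q^C)$ and obtain an identity of formal series in $q$.

As $M$ contains no root, a factor with $k(\beta)=0$ comes from a vector of norm $1$ in $M$, and it equals $2$. There is at most one such factor. Indeed, two independent vectors of norm $1$ in $M$ would be orthogonal, whereas their inner product is odd by \eqref{cong}. When $k=k(\beta)<0$, we write $1-q^k=-q^k(1-q^{-k})$ and assign the factor to $-\beta$. This gives \eqref{prod} formally, with $\varepsilon\in\{\pm1,\pm2\}$.

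By Lemma \ref{zeros}, $\log(F/\varepsilon q^\kappa)$ is holomorphic for $|q|<R:=e^{-2\pi/(3\sqrt N)}$. M\"obius inversion then gives $e(k)=O(\rho^{-k})$ for every $\rho<R$. Hence the product converges for $|q|<R$.
\qed

\medskip
Two more lemmas are needed for the remaining theorems.

\begin{lemma}\label{unit}
The form $F$ has no zeros in $\HH$ if and only if it is a nonzero constant multiple of an eta-quotient.
\end{lemma}

\begin{proof}
Eta-quotients have no zeros. For the converse we use a theorem of Rouse and Webb \cite[Th.~7]{RW}: a holomorphic modular form on $\Gamma_0(L)$ with integer coefficients and no zeros in $\HH$ is a constant multiple of an eta-quotient. The form $F(24\tau)$ has weight one, level $576N$, and a quadratic character. So $F(24\tau)^2$ is a multiple of some $\prod_\delta\eta(\delta\tau)^{\rho_\delta}$. By \eqref{prod}, the sum $\sum_{\delta\mid k}\rho_\delta$ equals $2e(k/24)$ if $24\mid k$, and $0$ otherwise. Hence every $\rho_\delta$ is even, and $\rho_\delta=0$ unless $24\mid\delta$.
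\end{proof}

\begin{lemma}\label{l25}
If $M$ contains a primitive vector of norm $25$, then statement \textup{(iii)} of Theorem \ref{th2} holds.
\end{lemma}

\begin{proof}
Let $(n,l,m)$ be the vector. The form $\Phi:=(6m,-l,6n)$ is primitive of discriminant $25$. So $\Phi=\xi\xi'$, where $\xi$ and $\xi'$ are primitive integral linear forms in $X,Y$ with determinant $\pm5$. The map $(X,Y)\mapsto(\xi,\xi')$ therefore takes $\Z^2$ onto a lattice
\[
\Lambda=\{(\xi,\xi')\in\Z^2:\xi\equiv\lambda\xi'\pmod5\},\qquad5\nmid\lambda.
\]
Since $\gcd(l,6)=1$, the number $\Phi(X,Y)$ is prime to $6$ exactly when $XY$ is. In that case $\Phi(X,Y)\equiv-lXY+6(m+n)\pmod{12}$. Thus, for all $X$ and $Y$,
\begin{equation}\label{chi}
\chi(\xi\xi')=(-1)^{m+n}\chi(l)\chi(XY).
\end{equation}

For two forms $(a,b,c)$ and $(a',b',c')$, the vanishing of $2ac'+2a'c-bb'$ is preserved by linear changes of variables. For $Q$ and $\Phi$ this quantity is $12(An+Bl+Cm)=0$. In the variables $\xi,\xi'$ we have $\Phi=(0,1,0)$, and so
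\[
Q=(r'\xi^2+s'\xi'^2)/5
\]
with positive rationals $r',s'$. Comparing discriminants gives $r's'=N$.

The middle coefficient of $Q$ is even, so the bilinear form $(r'\xi_1\xi_2+s'\xi_1'\xi_2')/5$ is integral on $\Lambda$. Pairing $(5,0)$ with a vector $(1,*)$, and $(0,5)$ with $(\lambda,1)$, shows that $r',s'\in\Z$. Pairing $(\lambda,1)$ with itself shows that $5\mid r'\lambda^2+s'$. The result now follows from \eqref{FQ}, \eqref{chi}, and Lemma \ref{five}.
\end{proof}

\subsection*{Proof of Theorem \ref{th2}}
By Lemma \ref{unit}, $F$ has zeros. They form a discrete set which is invariant under $\tau\mapsto\tau+1$ and has bounded imaginary parts. So there are zeros with largest imaginary part, and (i) implies (ii).

Assume (ii), and let $\tau_0$ be the double zero. Let $v=(a,\beta,c)$ be a root with $P_v(\tau_0)=0$, with its sign chosen so that $c>0$. Then $(ac,\beta,1)$ is also a root, and its polynomial $N\tau^2+k(\beta)\tau+ac$ vanishes at $c\tau_0$. Hence $F(c\tau_0)=0$, and the maximality of $\im\tau_0$ forces $c=1$.

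By Lemma \ref{zeros}, the point $\tau_0$ comes from two orthogonal roots $v_3$ and $v_4$, of lengths $3$ and $4$. We may take $c=1$ for both. Then $P_{v_3}=P_{v_4}$, so $w:=v_3-v_4$ lies in $M$, and
\[
D(w)=3^2+4^2=25.
\]
The vector $w$ is primitive, because $\langle w,v_3\rangle=9$ is not divisible by $5$. Lemma \ref{lemM}(b) now gives (iv).

Assume (iv). If $p=5$, then (iii) follows from \eqref{lat} and Lemma \ref{five}. If $p\ne5$, then $p\nmid y$ because $x$ and $y$ are coprime, and (iii) follows from Lemmas \ref{lemM}(b) and \ref{l25}.

Finally, (iii) implies (i), since $\eta$ has a holomorphic square root on $\HH$.
\qed

\subsection*{Proof of Theorem \ref{th3}}
By Lemma \ref{unit}, we must decide when $F$ is zero or has no zeros in $\HH$.

\smallskip
\emph{Step 1: a finite test.}
Let $w,w'$ be a basis of $M$, with middle coordinates $j,j'$. Let $(t,2b,t')$ be the form $D$ in this basis. Then
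\begin{equation}\label{data}
tt'-b^2=144N,\qquad t\equiv j^2,\ \ t'\equiv j'^2\pmod{144},\qquad b\equiv jj'\pmod{72}.
\end{equation}
Write $\|\cdot\|$ for the distance to the nearest multiple of $t$. Suppose that $F\ne0$. We claim that $F$ has no zeros if and only if
\begin{equation}\label{test}
\Bigl\|\frac{tlj'-bx}{72}\Bigr\|^2\ge4\nu N,\qquad\text{where}\quad\nu:=\frac{d^2t-x^2}{144},
\end{equation}
for every $(d,l)$ in \eqref{types} and every $x\equiv lj\pmod{72}$ with $\nu>0$. We refer to \eqref{test} as the test $(l,x,\nu)$.

By Lemma \ref{zeros} and \eqref{key}, a zero of $F$ yields a pair $(d,l)$ in \eqref{types} and a vector $\beta\in\Z^3$ with middle coordinate congruent to $l$ modulo $72$ and $W(\beta)<d^2$. Conversely, given such a $\beta$, the number $a=(d^2-D(\beta))/144$ is an integer. Then $(a,\beta,1)$ is a root, and by \eqref{key} its polynomial has a zero in $\HH$.

Put $x=\langle\beta,w\rangle$ and $x'=\langle\beta,w'\rangle$. The vectors with middle coordinate divisible by $72$ induce all the linear maps $\Z^3\to72\Z$, and $w,w'$ extend to a basis of $\Z^3$. Hence $(x,x')$ runs through all pairs congruent to $(lj,lj')$ modulo $72$. The claim follows, since
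\[
W(\beta)=\frac{x^2}t+\frac{(tx'-bx)^2}{144Nt}.
\]

For each $d$, multiplication by $17$ permutes the classes $\pm l$ in \eqref{types}. So multiplying $(j,j')$ by $-1$ or by $17$ changes neither \eqref{data} nor the set of tests. In other words, we may change the sign of $(j,j')$ modulo $8$ and modulo $9$ independently. Because $(t,2b,t')$ is primitive, it determines $(j,j')$ modulo $72$ up to these changes.

\smallskip
\emph{Step 2: the infinite families.}
Call a primitive vector of $M$, with norm $t$ and middle coordinate $j$, \emph{special} if
\[
t\in\{1,4,9,16\},\qquad\text{or}\quad t=36\text{ and }9\nmid j,\qquad\text{or}\quad t=64\text{ and }8\nmid j.
\]
Every root in $M$ is special. For a special vector that is not a root, we may assume that $(t,j)$ is one of
\[
(1,1),\quad(9,3),\quad(16,4),\quad(36,6),\quad(64,28).
\]
In these five cases, every $x\equiv lj\pmod{72}$ has $x^2\ge d^2t$ for all four pairs \eqref{types}. So if we take this vector as $w$, there is no test to pass. Thus, if $M$ contains a special vector, then $F$ is zero or has no zeros.

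We next show that $M$ contains a special vector if and only if \eqref{fam} holds. A special vector gives $tp^2=x^2+144Ny^2$ with $\gcd(x,y)=1$ and $y\neq0$, by Lemma \ref{lemM}(b).
\begin{itemize}
\item For $t=1$ and $t=9$, this gives the second condition in \eqref{fam}.
\item For $t=4$, $16$, $64$, it gives the first, with the solutions $(x,4y)$, $(x/2,2y)$, $(x/4,y)$. In the last of these both entries are odd.
\item For $t=36$, we get $p^2=(x/6)^2+4Ny^2$ with $x/6$ and $y$ prime to $3$. Hence $3\mid N$, and the third condition holds.
\end{itemize}
Conversely, a solution of \eqref{fam} has $0<|y|<p$. Multiplying the three equations by $16$, $9$, and $36$, we obtain from Lemma \ref{lemM}(b) a vector of $M$ of norm $64$, $9$, or $36$, respectively. If this vector is imprimitive, or has norm $9$, then it is a multiple of a special vector. If it is primitive of norm $64$, then $y$ is odd, so $x$ is odd and $8\nmid4x$. If it is primitive of norm $36$, then $3\mid N$ gives $3\nmid x$, so $9\nmid6x$. In both cases the vector is special.

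\smallskip
\emph{Step 3: the remaining cases.}
Suppose that $M$ has no special vector, so that $F\ne0$, and suppose that all tests are passed. Choose the basis so that $0\le2b\le t\le t'$. Then $t^2\le192N$. Equality would force $t=2b=t'$, which is impossible for a primitive form. The left side of \eqref{test} is at most $t^2/4<48N$, so every test has $\nu\le11$.

Take $l=32$ and $x\equiv32j\pmod{72}$ with $|x|\in\{0,8,16,24,32\}$. Then $t=(x/4)^2+9\nu$ with an integer $\nu\le11$. Also $t$ is a square modulo $16$, and $t\notin\{1,4,9,16\}$. This leaves
\[
t\in\{25,36,49,52,64,73,81,97,100,145\}.
\]

Table \ref{tab2} lists the possible pairs $(t,j)$, up to the sign changes of Step 1, together with all their tests. The column $Z$ is such that the first test reads $\|Z\|^2\ge4\nu N$. In particular $N\le t^2/(16\nu)$, so each row involves only finitely many forms. To list them, let $b$ run from $0$ to $t/2$, solve $jj'\equiv b\pmod{72}$, and take $t'\ge t$ with $t'\equiv j'^2\pmod{144}$. The last column contains all the primitive forms so obtained that pass the first test. Those marked $\dagger$ fail the second test. The others pass every test in their row.

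\begin{table}[ht]
\caption{The tests \eqref{test} for a reduced basis.}\label{tab2}
\footnotesize
\begin{tabular}{r|r|l|l|l}
$t$&$j$&tests $(l,x,\nu)$&$Z$&$(2b,t')$ passing the first test\\ \hline
25&5&$(27,-9,1)$, $(32,16,1)$&$3b$&$(4,52)$, $(6,81)$, $(8,64)^*$, $(8,208)$,\\
&&&&$(12,36)^*$, $(14,25)$, $(22,97)$, $(24,144)$\\
36&18&$(32,0,4)$&$16j'$&$(36,73)$\\
49&7&$(32,8,5)$&$11b$&$(22,73)$, $(32,64)$, $(40,64)^*$\\
52&14&$(32,16,4)$, $(27,18,1)$&$6b$&$(28,73)$, $(44,73)$\\
64&8&$(27,0,4)$&$24j'$&$(0,81)$, $(48,81)$, $(64,97)$\\
73&19&$(27,9,4)$, $(38,2,2)$,&$9b$&$(6,81)^\dagger$, $(8,160)^\dagger$, $(10,97)^\dagger$,\\
&&$(32,32,1)$&&$(24,144)$, $(26,97)$, $(40,112)$,\\
&&&&$(42,81)$, $(54,81)$, $(72,144)^\dagger$\\
81&9&$(32,0,9)$&$36j'$&none\\
81&15&$(32,-24,5)$, $(38,-6,2)$&$36j'+b/3$&$(12,100)$, $(30,145)$, $(78,97)$\\
97&23&$(32,16,9)$, $(38,10,2)$,&$11b$&$(44,100)$\\
&&$(27,-27,1)$&&\\
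100&10&$(32,32,4)$, $(27,-18,4)$&$6b$&$(52,145)$, $(84,153)^\dagger$, $(84,225)$\\
145&1&$(32,32,9)$, $(32,-40,5)$,&$64b$&$(34,145)$, $(102,153)^\dagger$, $(138,153)^\dagger$\\
&&$(27,27,4)$, $(2,2,4)$&&
\end{tabular}
\end{table}

For example, when $t=73$ we have $j'\equiv19b\pmod{72}$ and $t'\equiv73b^2\pmod{144}$. The three tests are
\[
\|9b\|^2\ge16N,\qquad\|2b\|^2\ge8N,\qquad\|32b\|^2\ge4N.
\]
The first leaves $b=3,4,5,12,13,20,21,27,36$, with $N=41$, $81$, $49$, $72$, $48$, $54$, $38$, $36$, $64$, respectively. The second removes $b=3,4,5,36$, and the third removes nothing more.

In the three forms marked $*$, the vector $w'$ is special. The form $(52,28,73)$, for which $N=25$, takes only the values $0,\pm2$ modulo $5$, so it does not represent $p^2$. The other $25$ forms are those of Table \ref{tab1}.

Conversely, if $M$ is equivalent to one of these $25$ forms, then all tests are passed, so $F$ is zero or has no zeros. By Lemma \ref{lemM}(a), $M$ is equivalent to a given form of discriminant $-576N$ exactly when that form represents $p^2$ primitively. This completes the proof.
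\qed

\section{Applications}\label{appl}

We first show that an identity like \eqref{BY}, valid for infinitely many pairs $(r,s)$, exists only for $p=5$.

\begin{theorem}
Let $p\ge7$ and $(\frac{-rs}p)=1$. If $rs>\max(144,4p^2/9)$, then $T_p(\eta(r\tau)\eta(s\tau))$ has a simple zero in $\HH$. In particular, it is not an eta-quotient times the square of a meromorphic function.
\end{theorem}

\begin{proof}
The number $N$ does not occur in Table \ref{tab1}. It is also too large for \eqref{fam}, or for $25p^2=x^2+144Ny^2$, to have a solution with $y\ne0$. By Theorems \ref{th3} and \ref{th2}, the zeros of $F$ with largest imaginary part are simple.
\end{proof}

\begin{remark}
For $N>144$, the conditions \eqref{fam} alone decide whether $F$ is a multiple of an eta-quotient. The bound $144$ cannot be lowered. The form $(145,34,145)$ takes the value $41^2$ at $(3,-2)$, so $T_{41}(\eta(\tau)\eta(144\tau))$ is a multiple of an eta-quotient, although \eqref{fam} fails for $p=41$ and $N=144$.
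\end{remark}

Among the forty identities are twelve that express $u_\pm(r,s)$, with $r\pm s\equiv 0\pmod 5$, as a single eta-quotient \cite{memoir}. They correspond to the unordered pairs
\begin{gather*}
\{1,4\},\ \{1,6\},\ \{2,3\},\ \{1,9\},\ \{1,11\},\ \{1,14\},\\
\{2,7\},\ \{1,16\},\ \{1,24\},\ \{3,8\},\ \{1,36\},\ \{4,9\}.
\end{gather*}
Frye and Garvan \cite{FG} looked for identities of this kind by computer. The next theorem shows that there are no other pairs.

\begin{theorem}
Let $r,s$ be coprime, with $rs>1$ and $r\pm s\equiv0\pmod5$. The zeros of $u_\pm(r,s)$ in $\HH$ are simple and imaginary quadratic. There are no zeros if and only if
\[
rs\in\{4,6,9,11,14,16,24,36\}.
\]
\end{theorem}

\begin{proof}
We use \eqref{BY} and take $p=5$ in our theorems. The equations \eqref{van} are solvable only for $N=1$, so the first statement follows from Theorem \ref{th1}. The conditions \eqref{fam} hold exactly for $N=1,6,11$. The forms in Table \ref{tab1} are reduced, so those that represent $25$ are those with first coefficient $25$. They have $N=4,9,14,16,24,36$. Now apply Theorem \ref{th3} and Lemma \ref{unit}.
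\end{proof}

The integers $r',s'$ in Theorem \ref{th2} need not be coprime, so other primes can produce squares that $T_5$ does not. Here is an example.

\begin{theorem}
We have
\[
T_{13}\bigl(\eta(\tau)\eta(25\tau)\bigr)=q^{-1/3}\eta(5\tau)^2\bigl(G(q^5)^2+q^2H(q^5)^2\bigr)^2.
\]
\end{theorem}

\begin{proof}
Since $25\cdot13^2=25^2+144\cdot25\cdot1^2$, Lemmas \ref{lemM}(b) and \ref{l25} apply. The conditions $r's'=25$ and $5\mid r'\pm s'$ force $r'=s'=5$. The left side begins with $q^{1/12}$. This fixes the overall sign, and it rules out $u_-(5,5)$, which is zero.
\end{proof}

\section{Conclusion}\label{concl}

Theorems \ref{th1}--\ref{th3} describe $T_p(\eta(r\tau)\eta(s\tau))$ for all primes $p\ge5$. Under the hypothesis $24\mid r+s$ of \cite{BY}, the operators $T_2$ and $T_3$ are also defined, and they give nothing further. In that case $2\eta(r\tau)\eta(s\tau)$ is the difference of the theta series of the primitive forms
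\[
\bigl(6r,\,r,\,(r+s)/24\bigr)\qquad\text{and}\qquad\bigl(6r,\,5r,\,(25r+s)/24\bigr),
\]
of discriminant $-N\equiv1\pmod{24}$. The primes $2$ and $3$ split for this discriminant. The action of a split prime on these theta series depends only on the class of forms that represents it, and each class represents infinitely many primes. So the images under $T_2$ and $T_3$ are among the forms $F$ studied above.

For composite $n$, the image under $T_n$ is in general a sum of several restrictions of $\Psi$. Our method says nothing about the zeros of such sums.

\end{document}
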